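\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ls}{\lambda^{\star}}
\newcommand{\lss}{\lambda^{\star\star}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The critical density for bootstrap processes in evolving simplicial complexes with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
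\maketitle

\begin{abstract}
We consider a random $d$-dimensional complex, $d\geq 3$, in which each new vertex receives a weight from a distribution $\mu$ and is joined to a $(d-1)$-face chosen according to a fitness function of the weights. After $n$ steps, vertices are infected independently with probability $p$. From then on, a vertex becomes infected once its link contains $r$ disjoint infected sets of $k$ vertices, where $rk\leq d$. Fountoulakis and Przykucki found the critical probability when $\mu$ has finite support and the growth exponent $\alpha$ of the largest degrees exceeds $1/r$. We remove both assumptions: for every $\mu$ and all $r,k$, the critical probability is $n^{-\max\{\alpha,1/r\}/k+o(1)}$, and it has order exactly $n^{-1/(rk)}$ whenever $\alpha<1/r$. For finitely supported $\mu$ we also find its exact order on the boundary $\alpha=1/r$, apart from one degenerate case. This order is $n^{-1/(rk)}$, $(n\log n)^{-1/2}$ or $(n\log\log n)^{-1/(2k)}$, and all three occur.
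\end{abstract}

\section{Introduction}

Preferential attachment, proposed as a model of complex networks by Barab\'asi and Albert~\cite{BA}, produces graphs in which a few old vertices have polynomially large degrees. In the variant of Bianconi and Barab\'asi~\cite{BB}, each vertex also carries a random weight which affects how fast its degree grows. Higher dimensional analogues arise when new vertices attach to faces of a simplicial complex. They include the Random Apollonian Networks of Andrade et al.~\cite{AHAS} and Doye and Massen~\cite{DM}, and weighted models of Bianconi and Rahmede~\cite{BR}. Fountoulakis, Iyer, Mailler and Sulzbach~\cite{FIMS} determined the degree distribution for a general class of such complexes, assuming either finitely many weights or a fitness function that varies little.

Bootstrap percolation, which goes back to Chalupa, Leath and Reich~\cite{CLR}, models an infection that needs several simultaneous contacts in order to spread. Fountoulakis and Przykucki~\cite{FP} defined a version of it on evolving complexes and located its critical density under two assumptions. They asked what happens when either assumption is dropped. These questions are the subject of this paper.

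\subsubsection*{The model: inhomogeneous dynamic simplicial complexes}

A simplicial complex is a family of finite sets, called \emph{faces}, that is closed under taking subsets. An $s$-face has $s+1$ vertices. The \emph{link} of a face $F$ consists of the sets $\tau$ disjoint from $F$ for which $F\cup\tau$ is a face.

Fix $d\geq3$ and a Borel probability measure $\mu$ on $S=(0,1]$. If $\mu$ has finite support, we let $S$ denote the support instead. Our only standing assumption is that the \emph{fitness function} $f:S^d\to\mathbb R$ is measurable, positive, symmetric and bounded. We scale it so that $f\leq1$. The vertices have independent weights $w_v$ with law $\mu$, and the fitness of a $(d-1)$-face is the value of $f$ at the weights of its vertices.

The complex $\K_0$ is a $d$-simplex, all of whose $(d-1)$-faces are \emph{active}. To obtain $\K_{n+1}$ from $\K_n$, choose an active face $\sigma$ with probability proportional to its fitness and \emph{subdivide} it: add a new vertex $v$ and all subsets of $\sigma\cup\{v\}$. The $d$ new $(d-1)$-faces become active. In model \textbf A the face $\sigma$ stays active, and in model \textbf B it does not. We put $\chi=0$ in model \textbf A and $\chi=1$ in model \textbf B. When $S$ is finite, conditioning shows that our results also hold for any prescribed initial weights in $S$.

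\subsubsection*{The bootstrap process}

Let $r,k$ be positive integers with $rk\leq d$. Each vertex of $\K_n$ belongs to the set $A_0$ of \emph{seeds} independently with probability $p$. In the \emph{$(r,k)$-bootstrap process}, $A_{i+1}$ is obtained from $A_i$ by adding every vertex whose link contains $r$ pairwise disjoint $k$-element subsets of $A_i$. The process \emph{percolates} if every vertex is eventually infected.

We write w.h.p.\ for ``with probability tending to $1$''. A function $p_c(n)$ is a \emph{threshold} if the process percolates w.h.p.\ whenever $p/p_c\to\infty$, and w.h.p.\ does not percolate whenever $p/p_c\to0$.

\subsection{Growth rates}

In~\cite{FP} the relevant growth rates come from P\'olya urns with finitely many colours. We use a variational definition, which makes sense for every $\mu$. Let $x\in S^j$ with $0\leq j\leq d$, let $m=d-j$, and write $f_x=f(x,\cdot)$. For a function $\phi$ on $S^m$, let $P_i\phi$ be its $\mu$-average over the $i$th coordinate. Define
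\begin{equation}\label{eq:var}
\lambda_x=\sup_\phi\frac{\int\big(\sum_{i=1}^m(P_i\phi)^2-\chi\phi^2\big)\dd\mu^m}{\int\phi^2/f_x\dd\mu^m},
\end{equation}
where the supremum is over all $\phi$ for which the denominator is positive and finite. For $m\geq1$, let $\lambda'_x=\esssup_{w\in S}\lambda_{(x,w)}$. Finally, set
\[
\lambda=\lambda_\emptyset,\qquad \ls=\esssup_{x\in S}\lambda_x,\qquad \lss=\esssup_{x\in S^2}\lambda_x,\qquad \alpha=\ls/\lambda,
\]
and $S^\star=\{x\in S:\lambda_x=\ls\}$. The numbers $\lambda$, $\ls$ and $\lss$ govern the growth in continuous time of the complex, of the largest degrees and of the largest codegrees, respectively. For finite $S$, the values of $\lambda$ and $\ls$ agree with those in~\cite{FP}.

\begin{prop}\label{prop:rates}
If $m\geq2$, then $\lambda_x>0$. If $m\geq 1$, then $\lambda_x'\leq\lambda_x$, with strict inequality when $S$ is finite. In particular, $0<\alpha\leq1$, and $\lss<\ls<\lambda$ when $S$ is finite. In model \textbf A we always have $\alpha\geq1-1/d$.
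\end{prop}

The proof is given in Section~\ref{sec:branching}. In model \textbf B, on the other hand, $\alpha$ can be arbitrarily small (see Section~\ref{sec:examples}).

\subsection{Main results: the critical density}

The main theorem of~\cite{FP} assumes that $S$ is finite. It states that $n^{-\alpha/k}$ is a threshold if $\alpha>1/r$. For $\alpha=1/r$ it leaves a gap of a factor $(\log n)^{1/(rk)}$, and for $\alpha<1/r$ it gives only the upper bound $n^{-\alpha/k}$. Our first theorem gives the critical exponent with no restriction on $\mu$ or $\alpha$.

\begin{thm}\label{thm:main}
Consider either model, with an arbitrary weight distribution $\mu$, and let $rk\leq d$.
\begin{enumerate}
\item Let $p=n^{-c}$. If $c<\frac1k\max\{\alpha,\frac1r\}$, then w.h.p.\ the process percolates. If $c>\frac1k\max\{\alpha,\frac1r\}$, then w.h.p.\ it does not.
\item If $\alpha<1/r$, then $n^{-1/(rk)}$ is a threshold.
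\item If $\alpha=1/r$, $r\geq3$ and $\lss<\ls$, then $n^{-1/(rk)}$ is a threshold.
\item If $\alpha>1/r$ and $\lss<\ls<\lambda$, then $n^{-\alpha/k}$ is a threshold if and only if $\mu(S^\star)>0$.
\end{enumerate}
\end{thm}

For finite $S$ the strict inequalities between growth rates hold automatically, so Theorem~\ref{thm:main} gives a threshold unless $r=2$ and $\alpha=1/2$. In that case the answer is not determined by $\lambda$ and $\ls$ alone.

\begin{thm}\label{thm:boundary}
Let $S$ be finite, $r=2$ and $\alpha=1/2$.
\begin{enumerate}
\item If $k=1$, then $(n\log n)^{-1/2}$ is a threshold.
\item If $k\geq2$ and $\lambda_{(x,y)}\leq(1-1/k)\ls$ for all $x,y\in S^\star$, then $n^{-1/(2k)}$ is a threshold.
\item If $k\geq2$ and $\lambda_{(x,x)}>(1-1/k)\ls$ for some $x\in S^\star$, then $(n\log\log n)^{-1/(2k)}$ is a threshold.
\item For every $k\geq2$, w.h.p.\ the process percolates if $p\gg n^{-1/(2k)}$, and w.h.p.\ it does not if $p\ll(n\log\log n)^{-1/(2k)}$.
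\end{enumerate}
\end{thm}

Part 1 includes the two-neighbour process on the Random Apollonian Network with $d=3$. One of Parts 2 and 3 applies whenever $|S^\star|=1$ and, by~\eqref{eq:var}, whenever $f$ is monotone. The only finitely supported case in which we do not find the exact order requires a tie between different maximising weights. There Part 4 leaves a factor $(\log\log n)^{1/(2k)}$.

By Part 4 of Theorem~\ref{thm:main}, the formula of~\cite{FP} can fail for continuous weights. For the classical $r$-neighbour rule we identify the leading correction.

\begin{thm}\label{thm:tails}
Let $k=1$ and $r\geq2$. Suppose that $\inf f>0$, that $\lss<\ls<\lambda<2\ls$, and that $\mu\{x:\lambda_x\geq\ls-z\}=z^{\beta+o(1)}$ as $z\downarrow0$, where $\beta>0$. Put $\beta_2=\alpha\beta$, and $\beta_r=\beta$ for $r\geq3$. Let $p=n^{-\alpha}(\log n)^c$. Then w.h.p.\ the process percolates if $c>\beta_r$, and w.h.p.\ it does not if $c<\beta_r$.
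\end{thm}

Part 2 of Theorem~\ref{thm:main} contrasts with preferential attachment graphs. There, Abdullah and Fountoulakis~\cite{AF} showed for $r\geq3$ that the largest degrees determine the threshold even when their exponent is below $1/r$. The corrections in Theorem~\ref{thm:tails} come from a competition between age and weight, which was studied for reinforced branching processes by Dereich, Mailler and M\"orters~\cite{DMM}.

\subsubsection*{Sketch of proof}

The process percolates as soon as a face with $rk$ vertices is infected. Such a face may consist of seeds, which gives the bound $n^{-1/(rk)}$. It may also consist of vertices of very large degree that are infected in the first round. This second mechanism, and the first moment bound on the probability that $A_1\neq A_0$, are taken from~\cite{FP}. To use them for general $\mu$ we need a substitute for urn theory. We obtain it from the fact that the mean generator of the face process is self-adjoint.

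When $\alpha=1/r$, the first moment bound loses a logarithm, because vertices of every scale of age contribute equally. We therefore study the second round. For $r\geq3$, the vertices infected in the first round are too far apart to infect anything else. For $r=2$ and $k\geq2$, an infected vertex is likely to pass the infection on only if it is among the first $(\log n)^{O(1)}$ vertices. These span $O(\log\log n)$ scales, which explains the double logarithm.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:branching} contains the estimates on the growth of the complex. Theorems~\ref{thm:main}, \ref{thm:boundary} and~\ref{thm:tails} are proved in Sections~\ref{sec:main}, \ref{sec:boundary} and~\ref{sec:tails}. Section~\ref{sec:examples} gives examples of the different regimes, and Section~\ref{sec:open} describes what remains open.

\section{Reduction to branching processes}\label{sec:branching}

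As in~\cite{FP}, we use the continuous time embedding of Athreya and Karlin~\cite{AK}: each active face is subdivided at a rate equal to its fitness. Let $\K(t)$ be the complex at time $t$, and let $(\F_t)$ be the filtration of the weighted complex, which does not reveal the seeds. If $t_n$ is the time of the $n$th subdivision, then $\K(t_n)$ has the law of $\K_n$. We write $b_F$ for the birth time of a face $F$. Constants denoted by $C$ may change from line to line.

Let $F$ be a set of $j<d$ vertices of an active face $\sigma$, let $x\in S^j$ list their weights, and put $m=d-j$. The active faces that descend from $\sigma$ and contain $F$ are the particles of a branching process, which we call the \emph{$x$-process}. The type $y\in S^m$ of a particle lists the weights of its vertices outside $F$. The particle splits at rate $f_x(y)$. It then has $m$ children, the $i$th of which has the new vertex in position $i$, and it dies if $\chi=1$. The case $j=1$ is the $\star$-process of~\cite{FP}.

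Starting from type $y$, the expected sum of a bounded function $\phi$ over the particles at time $t$ is $e^{tL_x}\phi(y)$, where
\[
L_x=f_x\cdot(P_1+\dots+P_m-\chi).
\]
In particular, splits occur with intensity $e^{tL_x}f_x(y)\dd t$. Let $\nu=f_x^{-1}\mu^m$ and $\Hs_x=L^2(\nu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Each $P_i$ is an orthogonal projection in $L^2(\mu^m)$, and $f\leq1$. Hence $L_x$ is bounded and self-adjoint on $\Hs_x$, and~\eqref{eq:var} says that $\lambda_x$ is the top of its spectrum. For finite $S$ this is the Perron eigenvalue used in~\cite{FP}.

\begin{proof}[Proof of Proposition~\ref{prop:rates}]
For $\phi=\one_{\{f_x\geq\eta\}}$, the numerator in~\eqref{eq:var} tends to $m-\chi$ as $\eta\to0$. This proves the first claim.

The operator $L_x-f_xP_i$ acts on the fibre $\{y_i=w\}$ as $L_{(x,w)}$, so the top of its spectrum is $\lambda_x'$. Since $f_xP_i$ is positive semidefinite on $\Hs_x$, we get $\lambda_x'\leq\lambda_x$. If $S$ is finite, then $L_x+I$ is an irreducible non-negative matrix. Subtracting $f_xP_i$ keeps it non-negative and decreases some entries, so the Perron eigenvalue strictly decreases.

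In model \textbf A we have $(d-1)L_\emptyset=\sum_{i=1}^d(L_\emptyset-fP_i)$, and therefore $(d-1)\lambda\leq d\ls$.
\end{proof}

The weights of any fixed tuple of distinct vertices have a product law, and there are countably many tuples. Thus almost surely no tuple of weights falls into a given null set, and we shall ignore null sets of types. In the proofs of the next two lemmas we abbreviate $f_x$ and $L_x$ to $f$ and $L$.

\subsection{Upper and lower bounds on the growth}

Let $Y(t)$ be the number of splits in the $x$-process up to time $t$. For a random variable $Z$ we write $\|Z\|_\ell=(\E|Z|^\ell)^{1/\ell}$. For finitely many types, moment bounds like the following are due to Janson~\cite{J}.

\begin{lem}\label{lem:upper}
Let $g>0$ and $\theta\geq\max\{\lambda_x,\lambda'_x+g,g\}$. For almost every initial type $y$, all $t\geq0$ and all $\ell\geq1$,
\[
e^{tL_x}f_x(y)\leq Ce^{\theta t}\qquad\text{and}\qquad\|Y(t)\|_\ell\leq C_\ell e^{\theta t}.
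\]
The constants depend only on $d$, $g$ and $\ell$.
\end{lem}

\begin{proof}
For $U\subseteq[m]$, put
\[
L_U=f\cdot\Big(\sum_{i\in U}P_i-\chi\Big),\qquad |\phi|_U^2=\esssup\int\frac{\phi^2}{f}\prod_{i\in U}\mu(\mathrm dy_i),
\]
where the essential supremum is over the coordinates outside $U$. Then $|\phi|_{[m]}=\|\phi\|$. As $f\leq1$, we also have $|f|_U\leq1$ and $\|\phi\|_\infty\leq|\phi|_\emptyset$, and Jensen's inequality gives $|fP_i\phi|_U\leq|\phi|_{U\cup\{i\}}$ for $i\notin U$.

Let $U\neq[m]$. If the coordinates outside $U$ are fixed to be $z$, then $L_U$ acts as $L_{(x,z)}$. For almost every $z$ we have $\lambda_{(x,z)}\leq\lambda_x'$, so $|e^{sL_U}\phi|_U\leq e^{\lambda_x's}|\phi|_U$. Duhamel's formula $e^{tL}=e^{tL_U}+\int_0^te^{sL_U}(L-L_U)e^{(t-s)L}\dd s$ now yields
\begin{equation}\label{eq:duhamel}
|e^{tL}\phi|_U\leq e^{\lambda_x't}|\phi|_U+\sum_{i\notin U}\int_0^te^{\lambda_x's}\,|e^{(t-s)L}\phi|_{U\cup\{i\}}\dd s .
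\end{equation}
We have $|e^{tL}f|_{[m]}\leq e^{\theta t}$. Downward induction on $|U|$ gives $|e^{tL}f|_U\leq Ce^{\theta t}$ for every $U$. The case $U=\emptyset$ is the first claim, and integrating it gives the second for $\ell=1$.

For higher moments, consider the martingale $s\mapsto\E[Y(t)\mid\F_s]$. It has finite variation and is continuous between splits. By the case $\ell=1$, a split at time $s$ changes it by at most $Ce^{\theta(t-s)}$. Its quadratic variation is therefore at most
\[
Q=Ce^{2\theta t}\int_0^\infty e^{-2\theta s}\dd Y(s)=Ce^{2\theta t}\int_0^\infty2\theta e^{-2\theta s}Y(s)\dd s .
\]
If the claim holds for $\ell$, then $\|Q\|_\ell\leq C_\ell e^{2\theta t}$ by Minkowski's inequality. The Burkholder--Davis--Gundy inequality gives $\|Y(t)-\E Y(t)\|_{2\ell}\leq C_\ell\|Q\|_\ell^{1/2}$, so the claim holds for $2\ell$.
\end{proof}

Let $M(t)$ be the largest number of pairwise disjoint $m$-sets in the link of $F$ that consist of vertices created by the $x$-process up to time $t$. If $m\geq2$, the number of particles at time $t$ is at least $Y(t)\geq M(t)$.

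\begin{lem}\label{lem:lower}
Let $m\geq2$, and suppose that either \emph{(a)} $0<\theta<\lambda_x$, or \emph{(b)} $\theta=\lambda_x>\lambda_x'$. For every initial type and every $\delta>0$ there are $c,t_0>0$ such that
\[
\Pb\big(M(t)\geq ce^{\theta t}\big)\geq1-\delta\qquad\text{for all }t\geq t_0 .
\]
If $\inf f>0$, then in case \emph{(b)} the constants depend only on $d$, $\delta$, $\inf f$ and a lower bound on $\lambda_x-\lambda_x'$.
\end{lem}

\begin{proof}
We begin with two reductions. Using only the first split of each particle, label descendants of the initial particle by words in the alphabet $[m]$. For $i\geq0$, let $\sigma_i$ be the particle labelled by $1^i2$ followed by $12\cdots m$. Its vertices outside $F$ are created in the last $m$ steps, and the words $1^i2$ lie on different lines of descent. Hence the $\sigma_i$ start independent $x$-processes whose initial types have law $\mu^m$, and each $\sigma_i$ is born at a finite time. By using a large fixed number of them, we see that it suffices to prove $\Pb(M(t)\geq ce^{\theta t})\geq c$ for some $c>0$ and all large $t$, when the initial type has law $\mu^m$.

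Next, let $\pi(y)$ be the probability that within unit time a particle of type $y$ has a descendant all of whose vertices outside $F$ are new. Then $0<\pi\leq f$. The sets $E_\eta=\{\pi\geq\eta\}$ thus have finite $\nu$-measure and increase to $S^m$ as $\eta\downarrow0$. Let $Z_E(t)$ count the particles at time $t$ with type in $E$. Given $\F_t$, the variable $M(t+1)$ stochastically dominates $\mathrm{Bin}(Z_{E_\eta}(t),\eta)$. As $M$ is non-decreasing, it is enough to find $E=E_\eta$ and $c,T>0$ such that
\begin{equation}\label{eq:goal}
\Pb\big(Z_E(iT)\geq ce^{\theta iT}\big)\geq c\qquad\text{for all large integers }i.
\end{equation}

Let $\theta'<\lambda_x$. Bounded functions supported on some $E_\eta$ are dense in $\Hs_x$, so there are $E=E_\eta$ and $\phi$ with $|\phi|\leq\one_E$ and $\langle\phi,L\phi\rangle>\theta'\|\phi\|^2$. Since $e^{tL}$ preserves non-negativity, Jensen's inequality for the spectral measure of $\phi$ gives
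\begin{equation}\label{eq:test}
\langle\one_E,e^{tL}\one_E\rangle\geq\langle\phi,e^{tL}\phi\rangle\geq\|\phi\|^2e^{\theta't}.
\end{equation}

\emph{Case (a).} We adapt the standard argument that finds a subgraph of large minimum degree in a graph of large average degree. Apply~\eqref{eq:test} with $\theta'>\theta$. Choose $T$ so large that $B=e^{TL}$ and $a=2e^{\theta T}$ satisfy $\langle\one_E,B\one_E\rangle>2a\nu(E)$. Put $H_0=E$ and $H_{i+1}=\{y\in H_i:B\one_{H_i}(y)\geq a\}$. By the symmetry of $B$,
\[
\langle\one_{H_i},B\one_{H_i}\rangle-\langle\one_{H_{i+1}},B\one_{H_{i+1}}\rangle\leq2\langle\one_{H_i\setminus H_{i+1}},B\one_{H_i}\rangle\leq2a\,\nu(H_i\setminus H_{i+1}).
\]
Summing over $i$ shows that $H=\bigcap_iH_i$ has positive measure. By dominated convergence, $B\one_H\geq a$ on $H$.

Since $f\leq1$, the number of descendants of a particle after time $T$ has a uniformly bounded second moment. By Chebyshev's inequality, on the event $Z_H(iT)=z$ the conditional probability that $Z_H((i+1)T)<e^{\theta T}z$ is at most $C/z$. So once $Z_H(iT)$ exceeds a large constant, with probability at least $1/2$ it grows by a factor of at least $e^{\theta T}$ at every later step. It exceeds that constant with positive probability, because $\E Z_H(iT)\geq a^i\mu^m(H)\to\infty$. This proves~\eqref{eq:goal}.

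\emph{Case (b).} By the spectral theorem, $e^{-\theta t}e^{tL}f$ converges in $\Hs_x$ to some $\psi\geq0$ with $L\psi=\theta\psi$. Suppose that $\psi=0$. Downward induction in~\eqref{eq:duhamel} then gives $\|e^{tL}f\|_\infty=o(e^{\theta t})$. Since $e^{tL}1=1+(m-\chi)\int_0^te^{sL}f\dd s$, we also have $\|e^{tL}1\|_\infty=o(e^{\theta t})$. This last norm is submultiplicative in $t$, so its exponential growth rate is strictly less than $\theta$. That contradicts~\eqref{eq:test} for $\theta'$ close to $\theta$.

Hence $\psi\neq0$, and we can choose $E=E_\eta$ with $\langle\one_E,\psi\rangle>0$. Then
\[
\E Z_E(t)=\langle f,e^{tL}\one_E\rangle\geq\eta\langle\one_E,e^{tL}\one_E\rangle\geq\eta\, e^{\theta t}\langle\one_E,\psi\rangle^2/\|\psi\|^2 .
\]
Lemma~\ref{lem:upper} gives $\E Z_E(t)^2\leq\E(1+mY(t))^2\leq Ce^{2\theta t}$. Now~\eqref{eq:goal} follows from the Paley--Zygmund inequality.

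Finally, suppose that $\inf f>0$. Then $\lambda_x\geq\inf f$, we may take $E=S^m$, and both $\eta$ and the birth times of the $\sigma_i$ are controlled by $d$ and $\inf f$. The function $\psi$ is bounded by Lemma~\ref{lem:upper}. Applying~\eqref{eq:duhamel} to $\psi$ and letting $t\to\infty$ gives $|\psi|_U\leq(\lambda_x-\lambda_x')^{-1}\sum_{i\notin U}|\psi|_{U\cup\{i\}}$. Thus $\|\psi\|_\infty\leq C\|\psi\|$, and $\langle1,\psi\rangle\geq\|\psi\|^2/\|\psi\|_\infty\geq\|\psi\|/C$. This gives the stated uniformity.
\end{proof}

In the whole complex, vertices are born with intensity $(d+1)\langle f,e^{sL_\emptyset}f\rangle\dd s\leq(d+1)e^{\lambda s}\dd s$, and they receive fresh weights. So for $\Psi\geq0$ and $\overline\Psi(s)=\int\Psi(w,s)\mu(\mathrm dw)$ we have
\begin{equation}\label{eq:intensity}
\E\sum_v\Psi(w_v,b_v)\leq(d+1)\Big(\overline\Psi(0)+\int_0^\infty e^{\lambda s}\,\overline\Psi(s)\dd s\Big).
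\end{equation}
In particular, $\Pb(t_n\leq t)\leq Ce^{\lambda t}/n$. Combining this with Lemma~\ref{lem:lower} for $x=\emptyset$, we obtain the following.

\begin{cor}\label{cor:time}
We have $t_n/\log n\to1/\lambda$ in probability. If $\ls<\lambda$, then the sequence $t_n-\lambda^{-1}\log n$ is tight.
\end{cor}

\subsection{Sums of degrees and codegrees}

Fix a time $t\geq1$, and let $G$ be the graph of $\K(t)$. Sums over vertices and edges refer to $G$, and $N(v)$ is the neighbourhood of $v$. Order the vertices by age, ordering the initial vertices arbitrarily. We write $u\succ v$ if $u$ is a younger \emph{neighbour} of $v$, and we then call $v$ a \emph{parent} of $u$. A vertex has at most $d$ parents, and they are pairwise adjacent. So each vertex is the youngest vertex of at most $2^d$ faces.

For a vertex or edge $F$, let $D_F(s)$ be the number of $d$-faces of $\K(s)$ containing $F$, and put $D_F=D_F(t)$. The link of $F$ has at most $2^dD_F$ members.

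We say that a family $(Z_F)$ of non-negative random variables, indexed by vertices or by ordered edges, has \emph{rate} $a>0$ if for every $\ell\geq1$
\[
\E[Z_F^\ell\mid\F_{b_F}]^{1/\ell}\leq C_\ell\, e^{a(t-b_F)}\qquad\text{on }\{b_F\leq t\},
\]
with $C_\ell$ independent of $F$ and $t$. A rate is only an upper bound. By H\"older's inequality, rates add when families are multiplied. If $(Z_v)$ has rate $a$, then~\eqref{eq:intensity} gives
\begin{equation}\label{eq:total}
\E\sum_vZ_v=\begin{cases}O(e^{\max\{a,\lambda\}t})&\text{if }a\neq\lambda,\\ O(te^{\lambda t})&\text{if }a=\lambda.\end{cases}
\end{equation}

The variable $D_F-1$ counts the splits in at most $d$ branching processes started at time $b_F$. By Lemma~\ref{lem:upper}, $(D_v)$ has every rate $a>\ls$, and $(D_{uv})$ has every positive rate $a>\lss$.

Whenever $\lss<\ls$, we fix $\gamma$ with
\[
\max\{\lss,\ls/2\}<\gamma<\ls
\]
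and put $\bar\lambda_w=\max\{\lambda_w,\gamma\}$. If $S$ is finite, we also require that $\gamma>\lambda_w$ for all $w\in S\setminus S^\star$. Lemma~\ref{lem:upper} then gives
\begin{equation}\label{eq:degree}
\E[D_v^\ell\mid\F_{b_v}]^{1/\ell}\leq C_\ell\, e^{\bar\lambda_{w_v}(t-b_v)},
\end{equation}
so that $(D_v)$ has rate $\ls$.

The next lemma allows us to sum over neighbourhoods. It needs no independence between the summands.

\begin{lem}\label{lem:sum}
Let $a,c>0$, and let $b\leq b_1\leq b_2\leq\cdots$ be stopping times. Put $Y(s)=|\{i:b_i\leq b+s\}|$, and let $Z_i\geq 0$ be random variables. Suppose that for all $\ell\geq1$ and $s\geq0$,
\[
\E[Y(s)^\ell\mid\F_b]^{1/\ell}\leq C_\ell e^{cs},\qquad\E[Z_i^\ell\mid\F_{b_i}]^{1/\ell}\leq C_\ell e^{a(t-b_i)}\ \text{ on }\{b_i\leq t\}.
\]
If $a\neq c$, then on $\{b\leq t\}$ we have
\[
\E\Big[\Big(\sum_{i:\,b_i\leq t}Z_i\Big)^\ell\Bigm|\F_b\Big]^{1/\ell}\leq C'_\ell\, e^{\max\{a,c\}(t-b)}.
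\]
If $a=c$, the same holds with an extra factor $1+t$.
\end{lem}

\begin{proof}
We work conditionally on $\F_b$. Let $V_i=ie^{-c(b_i-b)}\leq i$. For $0<z\leq i$, Markov's inequality gives
\[
\Pb(V_i\geq z)=\Pb\big(Y(c^{-1}\log(i/z))\geq i\big)\leq(C_\ell/z)^{\ell}.
\]
So every moment of $V_i$ is bounded uniformly in $i$. Put $R=e^{c(t-b)}$. On $\{b_i\leq t\}$ we have $e^{c(t-b_i)}=RV_i/i\geq1$. Hence $\|Z_i\one_{\{b_i\leq t\}}\|_\ell\leq C_{\ell,\kappa}(R/i)^\kappa$ for every $\kappa\geq a/c$. Take $\kappa=a/c$ for $i\leq R$ and $\kappa=a/c+2$ for $i>R$, and sum by Minkowski's inequality.
\end{proof}

Suppose that $\lss<\ls$. We shall mostly use Lemma~\ref{lem:sum} in the following form:
\begin{equation}\label{eq:rule}
\text{if $(Z_u)$ has rate $a\neq\ls$, then $\Big(\sum_{u\succ v}Z_u\Big)_v$ has rate $\max\{a,\ls\}$.}
\end{equation}
This also holds for summands indexed by the edges $uv$, since $b_{uv}=b_u$ when $u\succ v$.

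Call a path \emph{descending} if each step goes to a younger vertex. Let $\Gamma(a)$ be the set of vertices reached from a vertex $a$ by descending paths of length at most $2$. For $a\in N(v)$, let $R^{(i)}_{va}$ count the descending paths of length at most $i$ that start at $a$ and stay in $N(v)$, and put $R_{va}=R_{va}^{(4)}$. Then
\begin{equation}\label{eq:R}
(R_{va})\text{ has rate }\gamma .
\end{equation}
Indeed, $R^{(0)}_{va}=1$ and $R^{(i)}_{va}=1+\sum_zR^{(i-1)}_{vz}$, where $z$ runs over the neighbours of $v$ with $z\succ a$. The edges $vz$ are born no earlier than $va$, and at most $d+D_{va}(s)$ of them are born by time $s$. So~\eqref{eq:R} follows by induction from Lemma~\ref{lem:sum}, applied with $\max\{\lss,0\}<c<\gamma$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first pass to continuous time, using an observation that also underlies~\cite{FP}.

\begin{lem}\label{lem:spread}
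The process percolates if and only if some face with $rk$ vertices is eventually fully infected.
\end{lem}

\begin{proof}
If a $d$-face has $rk$ infected vertices, then its other vertices become infected in the next round. Any two $d$-faces are joined by a sequence of $d$-faces in which consecutive members share $d\geq rk$ vertices.
\end{proof}

If the seeds are chosen once for all vertices that will ever be born, Lemma~\ref{lem:spread} shows that percolation on $\K(t)$ is monotone in $t$. Its probability is also monotone in $p$. By Corollary~\ref{cor:time}, it therefore suffices to prove all three theorems for $\K(t)$ as $t\to\infty$, with $n$ replaced by $e^{\lambda t}$. Part 1 of Theorem~\ref{thm:main} needs only the first assertion of the corollary. In all other statements $\ls<\lambda$, and a bounded shift of $t$ changes the proposed threshold by a bounded factor.

From now on we write
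\[
q=p^k=\eps e^{-\ls t},\qquad X_v=qD_v,
\]
where $\eps=\eps(t)$. A \emph{petal} of $v$ is a set of $k$ seeds that belongs to the link of $v$. A \emph{flower} at $v$ is a collection of $r$ disjoint petals of $v$. Given $\K(t)$, the probability that $v$ has $j$ disjoint petals is at most $(2^dX_v)^j$.

\subsection{Supercritical case}

Let $0<\theta<\lambda$, or let $\theta=\lambda$ if $\ls<\lambda$. By Lemma~\ref{lem:lower} with $x=\emptyset$, with probability at least $1-\delta$ the complex has at least $ce^{\theta t}$ disjoint faces with $rk$ vertices. If $p^{rk}e^{\theta t}\to\infty$, then w.h.p.\ one of them consists of seeds, and Lemma~\ref{lem:spread} applies. This proves the supercritical statements of Parts 2 and 3, and of Part 1 when $\alpha\leq1/r$. It also proves those of Parts 2 and 4 of Theorem~\ref{thm:boundary}.

Now let $\alpha>1/r$. Then $r\geq2$, and so $k\leq d-1$. Let $0<\theta<\ls$. The faces $\sigma_i$ in the proof of Lemma~\ref{lem:lower} have independent types with law $\mu^d$. Hence almost surely an active face $\sigma$ is eventually born whose vertices all satisfy $\lambda_{w_v}>\theta$. Condition on the history up to the birth of the first such face, and apply Lemma~\ref{lem:lower}(a) to each $v\in\sigma$. With probability at least $1-d\delta$, each of their links contains at least $ce^{\theta t}$ disjoint $k$-sets. If $qe^{\theta t}\to\infty$, then w.h.p.\ $\sigma\subseteq A_1$, and the process percolates. This completes the supercritical statement of Part 1.

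In Part 4, if $\mu(S^\star)>0$, we choose $\sigma$ with all its weights in $S^\star$. The same argument, with Lemma~\ref{lem:lower}(b) and $\theta=\ls$, gives percolation w.h.p.\ when $\eps\to\infty$.

\subsection{Subcritical case: the first round}

Since $p\to0$, w.h.p.\ a given initial vertex is not a seed. For Parts 1, 2 and 4 it is therefore enough to show that the right-hand side of
\begin{equation}\label{eq:first}
\Pb(A_1\neq A_0)\leq Cq^r\,\E\sum_vD_v^r
\end{equation}
tends to $0$. By~\eqref{eq:total} it is $O(q^re^{r\theta t})$ for every $\theta>\max\{\ls,\lambda/r\}$, which proves Part 1. If $r\ls<\lambda$, then $(D_v^r)$ has a rate smaller than $\lambda$. The bound is then $O(q^re^{\lambda t})$, which proves Part 2.

For Part 4, put $I(s)=\int e^{-r(\ls-\bar\lambda_w)s}\mu(\mathrm dw)\leq1$. By~\eqref{eq:intensity} and~\eqref{eq:degree},
\[
\Pb(A_1\neq A_0)\leq C\eps^r\Big(I(t)+\int_0^te^{-(r\ls-\lambda)s}I(t-s)\dd s\Big).
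\]
This is $O(\eps^r)$, so $n^{-\alpha/k}$ is a threshold if $\mu(S^\star)>0$. If $\mu(S^\star)=0$, then $I(s)\to0$ as $s\to\infty$, and the bracket tends to $0$ by dominated convergence. In that case w.h.p.\ there is no percolation even if $\eps\to\infty$ sufficiently slowly. So $n^{-\alpha/k}$ is not a threshold.

\subsection{Subcritical case: the second round}

It remains to prove the subcritical statement of Part 3. The next three lemmas will be used again later, and in them we assume only that $r\geq2$ and $\lss<\ls$.

\begin{lem}\label{lem:paths}
An induced path in $G$ descends in both directions from its oldest vertex. A shortest path in $G-v$ between two neighbours of $v$ lies in $N(v)$.
\end{lem}

\begin{proof}
The parents of a vertex are pairwise adjacent. So no vertex of an induced path, or of an induced cycle of length at least $4$, has two older neighbours on it. This proves the first claim, and it shows that there are no such cycles. If a shortest path as in the second claim left $N(v)$, then one of its excursions from $N(v)$ would form such a cycle with $v$.
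\end{proof}

Call a flower at $v$ \emph{tangled} if there is a vertex $u\neq v$ such that $N(u)$ meets two of its petals. Let $\mathcal T$ be the event that some flower is tangled.

\begin{lem}\label{lem:tangled}
We have $\Pb(\mathcal T)\leq Cq^r\,\E\sum_vZ_v$ for a family $(Z_v)$ of rate $(r-2)\ls+2\gamma<r\ls$.
\end{lem}

\begin{proof}
The youngest vertices of the two petals are at distance at most $4$ in $G-v$. By Lemma~\ref{lem:paths}, both are reached from some $a\in N(v)$ by descending paths in $N(v)$ of length at most $4$. So there are at most $C\sum_{a\in N(v)}R_{va}^2$ choices for these two petals, and we can take $Z_v=D_v^{r-2}\sum_{a\in N(v)}R_{va}^2$. The edges $va$ are born no earlier than $v$, and at most $d+D_v(s)$ of them are born by time $s$. Since $2\gamma>\ls$, it follows from~\eqref{eq:R} and Lemma~\ref{lem:sum} that the sum over $a$ has rate $2\gamma$.
\end{proof}

\begin{lem}\label{lem:second}
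If $A_2\neq A_1$, then one of the following events occurs.
\begin{itemize}
\item[$\mathcal B_1$:] Two distinct vertices at distance at most $2$ both have flowers.
\item[$\mathcal B_2$:] There is an edge $uv$ such that $v$ has a flower, $u$ has $r-1$ disjoint petals, and the link of $uv$ contains a set of $k-1$ seeds that is disjoint from these $r-1$ petals.
\end{itemize}
\end{lem}

\begin{proof}
Take $u\in A_2\setminus A_1$ and $r$ disjoint $k$-sets that infect it. Their union contains a vertex of $A_1\setminus A_0$, and every such vertex has a flower. If it contains two of them, then $\mathcal B_1$ occurs. If it contains exactly one, then $\mathcal B_2$ occurs.
\end{proof}

Now let $\lambda=r\ls$ and $\eps\to0$. Since $q^re^{\lambda t}=\eps^r$, this is the regime $p\ll n^{-1/(rk)}$. Lemma~\ref{lem:tangled} and~\eqref{eq:total} give $\Pb(\mathcal T)=O(\eps^r)$.

Let $\kappa>r/2\geq1$. By Lemma~\ref{lem:paths}, any two vertices at distance at most $2$ lie in a common set $\Gamma(a)$. Two applications of~\eqref{eq:rule} show that $\sum_{u\in\Gamma(a)}D_u^\kappa$ has rate $\kappa\ls$. As $2\kappa\ls>\lambda$, we deduce from~\eqref{eq:total} that
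\begin{equation}\label{eq:pairs}
\E\sum_{\operatorname{dist}(u,v)\leq2}(X_uX_v)^\kappa\leq\E\sum_a\Big(\sum_{u\in\Gamma(a)}X_u^\kappa\Big)^2=O(\eps^{2\kappa}).
\end{equation}

Suppose that $u\neq v$ both have untangled flowers. The petals of $u$ lie in $N(u)$, so they are disjoint from at least $r-1$ petals of the flower at $v$. The same holds with $u$ and $v$ exchanged. Given $\K(t)$, this event therefore has probability at most
\[
C\min\{X_u^rX_v^{r-1},X_u^{r-1}X_v^r\}\leq C(X_uX_v)^{r-1/2}.
\]
By~\eqref{eq:pairs}, $\Pb(\mathcal B_1\setminus\mathcal T)=O(\eps^{2r-1})$. If $A_2=A_1$, then percolation requires a given initial vertex to lie in $A_1$, which has probability at most $p+O(\eps^r)$. We conclude that for every $r\geq2$,
\begin{equation}\label{eq:reduce}
\Pb(\text{percolation})\leq\Pb(\mathcal B_2\setminus\mathcal T)+o(1).
\end{equation}

On $\mathcal B_2\setminus\mathcal T$, the vertices $u$ and $v$ have $r-1$ petals each, all of them disjoint. If $r\geq3$, then~\eqref{eq:pairs} applies with $\kappa=r-1$ and gives $\Pb(\mathcal B_2\setminus\mathcal T)=O(\eps^{2r-2})$. This completes the proof of Theorem~\ref{thm:main}.\qed

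\section{Proof of Theorem~\ref{thm:boundary}}\label{sec:boundary}

In this section $S$ is finite, $r=2$ and $\lambda=2\ls$. The thresholds in Parts 1, 2 and 3 correspond to $\eps^2=1/t$, $\eps=1$ and $\eps^2=1/\log t$, respectively. As there are finitely many types, the constants in Lemma~\ref{lem:lower} can be chosen independently of the initial type.

\subsection{Supercritical case}

Only Parts 1 and 3 remain. We first show that the small chances of infection offered by the different scales of age add up.

Fix $x\in S^\star$. Let $F$ be either the empty set or a single vertex of weight $x$. Put $j=2-|F|$ and $b=b_F$, where $b_\emptyset=0$. In both cases the branching processes of faces containing $F$ have growth rate $j\ls$. For $\Lambda>0$, let
\[
h=\Lambda\big(qe^{\ls(t-b)}\big)^{-j}.
\]
A \emph{candidate} is a vertex $u$ of weight $x$, born during $(b,b+h]$, whose set of parents contains $F$. It is \emph{successful} if it has $j$ disjoint petals consisting of vertices younger than $u$.

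\begin{lem}\label{lem:trials}
For every $\delta>0$ there are $\Lambda$ and $h_0$ such that, on the event $\{h\geq h_0,\ b+h\leq t/2\}$, the conditional probability given $\F_b$ that no candidate is successful is at most $\delta$.
\end{lem}

\begin{proof}
We condition on $\F_b$. Colour each vertex born after time $b$ red or blue by a fair coin. Call a vertex \emph{special} if it is red, it has weight $x$, its parents include $F$, and all its other parents are blue. Let $u_1,u_2,\ldots$ be the special vertices, born at times $b+s_1<b+s_2<\cdots$, and let $N'(s)=|\{i:s_i\leq s\}|$.

Each active face containing $F$ produces a special vertex within unit time with probability bounded away from $0$, independently of the other faces. So by Lemma~\ref{lem:lower}(b) there is $c_\delta>0$ such that $\Pb(N'(s)\geq c_\delta e^{j\ls s})\geq1-\delta/4$ for all large $s$. By Markov's inequality, with probability at least $1-\delta/2$ the bound on $N'(s)$ holds on at least half of the interval $[h/2,h]$. In that case
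\begin{equation}\label{eq:harmonic}
\sum_{s_i\leq h}e^{-j\ls s_i}\geq j\ls\int_0^he^{-j\ls s}N'(s)\dd s\geq c_\delta\ls h/4 .
\end{equation}

No face contains two special vertices. We can therefore generate the process from independent sources of randomness $\xi_0,\xi_1,\ldots$ as follows. For $i\geq1$, the source $\xi_i$ supplies the clocks of the faces containing $u_i$, together with the weights, colours and seed states of the vertices that subdivide them. The source $\xi_0$ supplies everything else. Then $s_i$ and the weights of the parents of $u_i$ are determined by $\xi_0,\ldots,\xi_{i-1}$. The event $\mathcal E_i$ that $u_i$ is a successful candidate is determined by $\xi_0,\ldots,\xi_i$.

Let $\pi_i=\Pb(\mathcal E_i\mid\xi_0,\ldots,\xi_{i-1})$, and take $h_0\geq\Lambda$ large. If $s_i\leq h$, then $t-b-s_i\geq h_0$ and $qe^{\ls(t-b-s_i)}\leq1$. Applying Lemma~\ref{lem:lower}(b) to the link of $u_i$, we obtain
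\[
\pi_i\geq c_0\big(qe^{\ls(t-b-s_i)}\big)^j=c_0\Lambda h^{-1}e^{-j\ls s_i}
\]
for a constant $c_0>0$ that does not depend on $\Lambda$. So~\eqref{eq:harmonic} implies that $\sum_i\pi_i\geq c'_\delta\Lambda$.

The products $\prod_{i\leq l}\one_{\mathcal E_i^c}e^{\pi_i}$ form a non-negative supermartingale in $l$. Hence the probability that~\eqref{eq:harmonic} holds and no $\mathcal E_i$ occurs is at most $e^{-c'_\delta\Lambda}$. This is less than $\delta/2$ when $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of the upper bound in Part 1]
Let $\eps^2t\to\infty$. By monotonicity we may assume that $\eps\to0$. For $F=\emptyset$ we have $h=\Lambda/\eps^2$, so $h\to\infty$ and $h=o(t)$. By Lemma~\ref{lem:trials}, w.h.p.\ some vertex has two seed neighbours. Then $A_1$ contains an edge, and Lemma~\ref{lem:spread} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Part 3]
Let $x$ be as in Part 3, and assume that $\eps\to0$ and $\eps^2\log t\to\infty$. Note that $d\geq2k\geq4$. Choose $\eta\in(0,1/2)$ with $(1-2\eta)\lambda_{(x,x)}>(1-1/k)\ls$.

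Call a face $F$ with at most two vertices \emph{good} if the process started from $A_0\cup F$ percolates and, in case $F$ is an edge, its link contains $k+1$ disjoint sets of $k-1$ seeds. We must show that $\emptyset$ is good w.h.p. We treat edges first, then vertices, and then the empty set.

Let $uv$ be an edge born by time $\eta t$, with $w_u=w_v=x$. We claim that it is good with conditional probability $1-o(1)$ given $\F_{b_{uv}}$, uniformly over such edges. The faces $\sigma_i$ from the proof of Lemma~\ref{lem:lower} show that w.h.p., by time $2\eta t$, there has been an active face $\sigma\supseteq\{u,v\}$ with all weights equal to $x$. Apply Lemma~\ref{lem:lower}(b) to each edge of the first such face. By the choice of $\eta$,
\[
p^{k-1}e^{\lambda_{(x,x)}(1-2\eta)t}\to\infty .
\]
So w.h.p.\ the link of every edge of $\sigma$ contains $k+1$ disjoint sets of $k-1$ seeds, all outside $\sigma$. For $z\in\sigma\setminus\{u,v\}$, we can then choose two disjoint such sets $\rho$ and $\rho'$ in the links of $zu$ and $zv$. If $u$ and $v$ are infected, then $\rho\cup\{u\}$ and $\rho'\cup\{v\}$ infect $z$. Thus $\sigma$ becomes infected, which proves the claim.

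Now let $F$, $\delta$ and $\Lambda$ be as in Lemma~\ref{lem:trials}. If $u$ is a successful candidate and $F\cup\{u\}$ is good, then $F$ is good. For $F=\emptyset$ this is clear. For $F=\{v\}$, one of the $k+1$ sets in the link of $uv$, say $\rho$, avoids the petal of $u$. That petal and $\rho\cup\{v\}$ then infect $u$.

Suppose that $\Pb(F\cup\{u\}\text{ is not good}\mid\F_{b_u})\leq\zeta$ for every candidate $u$. Given $\K(t)$, being successful and being good are increasing events in $A_0$. By Harris's inequality they are positively correlated. Together with the Cauchy--Schwarz inequality and~\eqref{eq:degree}, this gives
\[
\Pb\big(u\text{ is successful and }F\cup\{u\}\text{ is not good}\bigm|\F_{b_u}\big)\leq C\sqrt\zeta\,\big(qe^{\ls(t-b_u)}\big)^j .
\]
By Lemma~\ref{lem:upper}, candidates are born at time $b+s$ with intensity at most $Ce^{j\ls s}\dd s$. Summing over candidates, we find that under the conditions of Lemma~\ref{lem:trials},
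\begin{equation}\label{eq:step}
\Pb(F\text{ is not good}\mid\F_b)\leq\delta+C\Lambda\sqrt\zeta .
\end{equation}

First apply~\eqref{eq:step} to a vertex of weight $x$ born at a time $b\leq(\log t)/(2\ls)$. Here $\Lambda/\eps\leq h\leq\Lambda\sqrt t/\eps=o(t)$, so the claim about edges gives $\zeta=o(1)$. As $\delta$ is arbitrary, such a vertex is good with conditional probability $1-o(1)$, uniformly. Then apply~\eqref{eq:step} to $F=\emptyset$. Now $h=\Lambda/\eps^2$ tends to infinity and is $o(\log t)$, so again $\zeta=o(1)$. Hence $\emptyset$ is good w.h.p.
\end{proof}

\subsection{Subcritical case}

For $k=1$, the bounds~\eqref{eq:total} and~\eqref{eq:first} give $\Pb(A_1\neq A_0)=O(\eps^2t)$, as in~\cite{FP}. This completes Part 1.

Let $k\geq2$ and $\eps\to0$. By~\eqref{eq:reduce}, we need to bound $\Pb(\mathcal B_2\setminus\mathcal T)$. In the notation of $\mathcal B_2$, let $\{\tau,\tau'\}$ be the flower at $v$. Let $W\subseteq N(u)$ be the union of the petal of $u$ and the $k-1$ further seeds, so that $|W|=2k-1>k$. We distinguish two cases.

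\medskip\noindent\emph{Case 1: $W$ meets the flower.} Say that $W$ meets $\tau$. As the flower is not tangled, $W$ misses $\tau'$. So $u$ has a seed neighbour outside $\tau\cup\tau'$. The youngest vertex $z$ of $\tau$ is within distance $2$ of $u$ in $G-v$. By Lemma~\ref{lem:paths}, there is $a\in N(v)$ such that $u\in\Gamma(a)$ and $z$ is the end of one of the paths counted by $R_{va}$.

Put $\Sigma_a=\sum_{u'\in\Gamma(a)}D_{u'}$. Since $(D_v)$ has rate $\lambda>\ls$, so does $(\Sigma_a)$, by~\eqref{eq:rule}. Choose $\eta\in(0,1)$ with $\gamma+\eta\lambda<\ls$. Given $\K(t)$ and $v,a,\tau,\tau'$, the probability that some vertex of $\Gamma(a)$ has a seed neighbour outside $\tau\cup\tau'$ is at most $\min\{1,dp\Sigma_a\}\leq C(p\Sigma_a)^\eta$. This event is independent of the states of the vertices in $\tau\cup\tau'$. Hence the probability of Case 1 is at most
\[
Cq^2p^\eta\,\E\Big[\sum_vD_v\sum_{a\succ v}R_{va}\Sigma_a^\eta+\sum_a\Sigma_a^\eta\sum_{v\succ a}D_vR_{va}\Big].
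\]
By~\eqref{eq:rule} and~\eqref{eq:R}, the terms of the first outer sum have rate $2\ls=\lambda$. Those of the second have rate $\eta\lambda+\ls+\gamma<\lambda$. By~\eqref{eq:total}, the whole expression is $O(\eps^2p^\eta t)=o(1)$.

\medskip\noindent\emph{Case 2: $W$ misses the flower.} Now the flower at $v$, the petal of $u$ and the $k-1$ further seeds are disjoint. We take a union bound over each in turn, and at each stage we may bound the probability of the remaining requirements by $1$. Put
\[
J_v=\sum_{u\succ v}X_u\min\{1,p^{k-1}D_{uv}\}.
\]
Separating the cases where $u$ is older and younger than $v$, we see that the probability of Case 2 is at most
\begin{equation}\label{eq:case2}
C\,\E\sum_uX_u\sum_{v\succ u}X_v^2+C\,\E\sum_vX_v^2\min\{1,J_v\}.
\end{equation}
The family $D_u\sum_{v\succ u}D_v^2$ has rate $3\ls>\lambda$, so the first term is $O(\eps^3)$.

For the second term, Lemma~\ref{lem:sum} with $a=c=\ls$ gives $\E[J_v^2\mid\F_{b_v}]^{1/2}\leq Cte^{-\ls b_v}$. Also $\E[X_v^4\mid\F_{b_v}]^{1/2}\leq C\eps^2e^{-\lambda b_v}$. By the Cauchy--Schwarz inequality and~\eqref{eq:intensity}, the second term is at most
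\[
C\eps^2\Big(1+\int_0^t\min\{1,te^{-\ls s}\}\dd s\Big)=O(\eps^2\log t).
\]
This completes Parts 3 and 4.

Under the hypothesis of Part 2 we can remove the logarithm. By~\eqref{eq:degree}, the family $D_v\one_{\{w_v\notin S^\star\}}$ has rate $\gamma$. So the vertices with $w_v\notin S^\star$ contribute $O(\eps^2)$ to the second term of~\eqref{eq:case2}. For $w_v\in S^\star$ we use the bound
\[
J_v/q\leq\sum_{u\succ v,\ w_u\notin S^\star}D_u+p^{k-1}\sum_{u\succ v,\ w_u\in S^\star}D_uD_{uv}.
\]
The first sum has rate $\ls$ by~\eqref{eq:rule}. In the second sum, $D_{uv}$ has rate $(1-1/k)\ls$, by the hypothesis, Proposition~\ref{prop:rates} and Lemma~\ref{lem:upper}. So that sum has rate $(2-1/k)\ls$, while $p^{k-1}\leq e^{-(1-1/k)\ls t}$. It follows that $\one_{\{w_v\in S^\star\}}J_v/q$ has rate $\ls$, and by~\eqref{eq:total} these vertices contribute $O(\eps^3)$. Thus~\eqref{eq:case2} is $O(\eps^2)$, which completes the proof of Theorem~\ref{thm:boundary}.\qed

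\section{Proof of Theorem~\ref{thm:tails}}\label{sec:tails}

Here we may take $p=q=t^ce^{-\ls t}$, and by monotonicity we may assume that $c>0$.

\subsection{Supercritical case}

Choose $c'\in(\beta_r,c)$ and put $s_0=c'(\log t)/\ls$. Consider a face that is active at time $s_0$. With probability at least $t^{-\beta-o(1)}$, it is next subdivided within unit time, by a vertex $u$ with $\lambda_{w_u}\geq\ls-1/t$. By the uniform version of Lemma~\ref{lem:lower}(b), with probability at least $1/2$ this vertex acquires $\Omega(e^{\ls(t-s_0)})=\Omega(t^{c-c'}/p)$ younger neighbours. Then w.h.p.\ at least $r$ of them are seeds. Given $\F_{s_0}$, these trials are independent for different faces.

Let $r=2$. By Lemma~\ref{lem:lower}, w.h.p.\ there are at least $t^{c'/\alpha-o(1)}$ active faces at time $s_0$. Since $c'/\alpha>\beta$, w.h.p.\ some trial succeeds, and then $A_1$ contains an edge.

Let $r\geq3$, and choose $\theta<\ls$ with $c'\theta/\ls>\beta$. Take the first active face $\sigma$ whose vertices all satisfy $\lambda_{w_v}>\theta$. By Lemma~\ref{lem:lower}, w.h.p.\ each of them lies in at least $t^{c'\theta/\ls-o(1)}$ active faces at time $s_0$. So w.h.p.\ each of them has $r$ neighbours in $A_1$, and $\sigma\subseteq A_2$. In both cases Lemma~\ref{lem:spread} gives percolation.

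\subsection{Subcritical case}

Let $c<\beta_r$. Choose $\kappa\in(1,2]$ with $\kappa c<\beta$, and then choose $\theta\in(\ls,\kappa\ls)$. If $r=2$, we can and do also require that $\kappa>1/\alpha$ and $\theta>\lambda$. For a small $\eta>0$, define
\[
\Psi(w,s)=\big(pe^{\eta s+\bar\lambda_w(t-s)}\big)^\kappa\one_{\{s\leq t\}},\qquad\Psi_v=\Psi(w_v,b_v).
\]
The tail assumption on $\mu$ and the inequality $t\leq(1+s)(1+t-s)$ give, for $s\leq t$,
\begin{equation}\label{eq:psi}
\overline\Psi(s)\leq Ct^{\kappa c}e^{-\kappa(\ls-\eta)s}(1+t-s)^{\eta-\beta}\leq\zeta e^{-\theta s},
\end{equation}
where $\zeta=\zeta(t)\to0$. Apply Markov's inequality to~\eqref{eq:degree} with $\ell>\lambda/\eta$, and sum using~\eqref{eq:intensity}. This shows that for every $\delta>0$ there is $C_\delta$ such that, with probability at least $1-\delta$, we have $X_v^\kappa\leq C_\delta\Psi_v$ for all $v$. We work on this event, which depends only on the complex.

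Given $\K(t)$, a vertex $v$ has two seed neighbours with probability at most $\min\{1,CX_v^2\}\leq CX_v^\kappa$. So w.h.p.\ a given initial vertex is not in $A_1$. If $r=2$, then $\E\sum_v\Psi_v=O(\zeta)$ by~\eqref{eq:intensity} and~\eqref{eq:psi}. Hence w.h.p.\ $A_1=A_0$.

Let $r\geq3$. It suffices to show that w.h.p.\ $A_2=A_1$. As $r\ls>\lambda$, Lemma~\ref{lem:tangled} and~\eqref{eq:total} give $\Pb(\mathcal T)\to0$. If $A_2\neq A_1$ and $\mathcal T$ fails, then by Lemma~\ref{lem:second} there are distinct vertices $u,v$ at distance at most $2$ that have two seed neighbours each, with all four seeds distinct. Given $\K(t)$, this has probability at most
\[
C\min\{1,X_u^2,X_v^2,X_u^2X_v^2\}\leq C(X_uX_v)^\kappa.
\]
It is therefore enough to show that $\E\sum\Psi_u\Psi_v\to0$, where the sum is over all pairs at distance at most $2$ with $u$ younger than $v$. Pairs of initial vertices contribute $O(\zeta^2)$.

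By Lemma~\ref{lem:paths}, either $u\in\Gamma(v)$ or $u$ is a neighbour of a parent of $v$. Let $a$ be a vertex present at time $b_v$. Given $\F_{b_v}$, by Lemma~\ref{lem:upper} its later neighbours arrive with intensity at most $CD_a(b_v)e^{\ls(s-b_v)}\dd s$, and they have fresh weights. By~\eqref{eq:psi}, the expected sum of their values $\Psi_u$ is at most $C\zeta D_a(b_v)e^{-\theta b_v}$. Iterating this calculation bounds the conditional expectation of the sum over the non-initial $u\in\Gamma(v)\setminus\{v\}$ by $C\zeta e^{-\theta b_v}$. These bounds do not involve $w_v$, so we may next average over $w_v$. We obtain
\[
\E\sum\Psi_u\Psi_v\leq C\zeta^2\,\E\sum_ve^{-2\theta b_v}\Big(1+\sum_{a:\,v\succ a}D_a(b_v)\Big)\leq C\zeta^2\,\E\sum_a\int_{b_a}^\infty e^{-2\theta s}D_a(s)^2\dd s .
\]
By~\eqref{eq:degree} and $\theta>\ls$, this is at most $C\zeta^2\,\E\sum_ae^{-2\theta b_a}$. Since $2\theta>\lambda$, it is $O(\zeta^2)$ by~\eqref{eq:intensity}.\qed

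\section{Examples}\label{sec:examples}

By Proposition~\ref{prop:rates}, for $r\geq2$ the regime $\alpha\leq1/r$ occurs only in model \textbf B. We first show that it does occur there. For finite $S$, each $\lambda_x$ is the largest real part of an eigenvalue of the matrix $L_x$, and so it depends continuously on the entries.

Let $S=\{1/2,1\}$ and $\mu\{1\}=a$, where $1/(d-1)<a<1$. Put $f(1,\ldots,1)=1$, and let $f=\delta$ elsewhere. As $\delta\to0$, each $L_x$ tends to a matrix with at most one non-zero row, and we read off that
\[
\lambda\to da-1,\qquad\lambda_1\to(d-1)a-1,\qquad\lambda_{1/2}\to0,\qquad\lambda_{(1,1)}\to\max\{(d-2)a-1,0\}.
\]
The limit of $\alpha$ increases strictly from $0$ to $(d-2)/(d-1)$ as $a$ varies. By the intermediate value theorem, every value in between is attained exactly for suitable $a$ and $\delta>0$. The value $(d-2)/(d-1)$ is attained by constant $f$. This gives examples for Parts 2 and 3 of Theorem~\ref{thm:main} and for Part 1 of Theorem~\ref{thm:boundary}. If $d\geq2k\geq4$, then $\alpha=1/2$ is attained with $a$ close to $1/(d-2)$, where $\lambda_{(1,1)}/\ls$ is close to $0$. Part 2 of Theorem~\ref{thm:boundary} applies to these models.

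To obtain the double logarithm, again let $d\geq2k\geq4$. Take $a=1/(d-1)$, and move mass $\delta$ from the weight $1/2$ to a third weight $z$. Let $f=c$ on the faces with at least two vertices of weight $z$, where $0<c(d-3)<1/(d-1)$. Keep $f(1,\ldots,1)=1$, and let $f=\delta$ on all other faces. As $\delta\to0$, the matrices become block triangular with respect to the set of coordinates equal to $z$. The diagonal blocks give
\[
\lambda\to\frac1{d-1},\qquad\lambda_z,\ \lambda_{(z,z)}\to c(d-3),\qquad\lambda_1,\ \lambda_{1/2}\to c(d-4).
\]
For small $\delta$ we can therefore choose $c$ close to $1/(2(d-1)(d-3))$ so that $\alpha=1/2$. Then $S^\star=\{z\}$ and $\lambda_{(z,z)}/\ls$ is close to $1$, so Part 3 of Theorem~\ref{thm:boundary} applies. In particular, both bounds in Part 4 are attained for all $d\geq2k\geq4$.

Finally, consider model \textbf A with $\mu$ uniform on $(0,1]$ and $f(y)=\prod_{i=1}^d\frac{1+\delta y_i}{1+\delta}$. By~\eqref{eq:var}, the rates $\lambda$, $\ls$ and $\lss$ tend to $d$, $d-1$ and $d-2$ as $\delta\to0$. Moreover, $\lambda_w$ is a constant multiple of $1+\delta w$. So for small $\delta>0$, Theorem~\ref{thm:tails} applies with $\beta=1$. The critical probability of the $r$-neighbour process is $n^{-\alpha}(\log n)^{\alpha+o(1)}$ for $r=2$, and $n^{-\alpha}(\log n)^{1+o(1)}$ for $3\leq r\leq d$.

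\section{Open problems and further generalisations}\label{sec:open}

For finite $S$, the exact order of the threshold remains unknown only when $r=2$, $k\geq2$, $\alpha=1/2$, and the inequality $\lambda_{(x,y)}>(1-1/k)\ls$ holds for some distinct $x,y\in S^\star$ but for no pair with $x=y\in S^\star$. Can the threshold then lie strictly between the two bounds in Part 4 of Theorem~\ref{thm:boundary}?

For infinite support and $\alpha\geq1/r$, we have found the critical exponent in all cases, but not always the exact order. It would be interesting to extend Theorem~\ref{thm:tails} to $k\geq2$, where we expect the codegrees to affect the power of the logarithm, and to the cases $\ls=\lambda$ and $\lss=\ls$.

Fountoulakis and Przykucki also asked about the variant in which the $r$ infected sets may intersect. Lemmas~\ref{lem:upper} and~\ref{lem:lower} provide the codegree growth rates that they identified as the main obstacle, but we have not determined the threshold for that process.

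\end{document}
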